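\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}

\title[Riesz and Haj{\l}asz capacities]{A short proof of the comparability of Riesz and Haj{\l}asz capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Canto, Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas that the Riesz and relative Haj{\l}asz $(\beta,p)$-capacities in a metric measure space are comparable. The proof tests the Haj{\l}asz capacity with a finite maximum of radial functions. It needs no kernel estimate and works for all $1<p<\infty$ and $0<\beta\le 1$. We then use the same test functions to prove the equivalence of the associated density conditions in complete connected spaces, which need not be geodesic.
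\end{abstract}

\maketitle

\section{Introduction}

The capacity of a set in $\R^n$ can be defined through potentials or through gradients, and the comparison of the two approaches is a classical part of potential theory; see \cite{AH}. Both have counterparts in a metric space $X$ with a doubling measure $\mu$. Riesz potentials lead to the capacity $R_{\beta,p}$, and the pointwise gradients of Haj{\l}asz \cite{H} lead to the relative capacity $\cp_{\beta,p}$ studied in \cite{CV}. The definitions are recalled in Sections~\ref{s.prelim} and~\ref{s.cap}.

Canto, Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas \cite[Theorem~1.1]{CILV} proved that these capacities are comparable in complete connected Ahlfors $Q$-regular spaces when $0<\beta<1$ and $Q>\beta p$. Their general version \cite[Corollary~4.5]{CILV} allows $0<\beta\le1$ and replaces Ahlfors regularity by reverse doubling and a smoothness estimate for the Riesz kernel. We prove the following statement, which contains both results.

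\begin{theorem}\label{t.main}
Let $X$ be a complete connected metric space with a doubling measure $\mu$, and let $1<p<\infty$ and $0<\beta\le 1$. Suppose that the reverse doubling condition \eqref{e.rd} holds with an exponent $\sigma>\beta p$. Then, for all closed sets $E\subset X$, all $x\in E$ and all $0<r<\diam(X)/8$,
\[
C^{-1}R_{\beta,p}\bigl(E\cap\overline{B(x,r)}\bigr)\le \cp_{\beta,p}\bigl(E\cap\overline{B(x,r)},B(x,2r)\bigr)\le C R_{\beta,p}\bigl(E\cap\overline{B(x,r)}\bigr),
\]
where $C=C(c_\mu,c_\sigma,\sigma,\beta,p)$. In particular, this holds if $\mu$ is Ahlfors $Q$-regular with $Q>\beta p$.
\end{theorem}

The second inequality is the harder one. In \cite{CILV} the test function is a Riesz potential multiplied by a cutoff. This requires a gradient bound for the potential, which is where the kernel estimate enters. It also requires a nonlocal Leibniz rule and a limiting argument for unbounded densities.

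The closest later work that we know is by Lehrb\"ack, Mohanta and V\"ah\"akangas \cite{LMV}. For $0<\beta<1$ they compare $R_{\beta,p}$ with a whole scale of Haj{\l}asz--Triebel--Lizorkin capacities, which includes a localized variant of $\cp_{\beta,p}$. They assume no kernel estimate, so its removal for $\beta<1$ is in essence due to them. Their proof passes through a third capacity and a smoothed potential built from partitions of unity at all scales, for which they establish a mixed norm estimate and a Sobolev type inequality.

We do not estimate the gradient of any potential. The Riesz potential of $h$ at $z$ is controlled by the integral of $t^{\beta-1}h_{B(z,t)}$ with respect to $t$, where $h_B$ is the mean of $h$ over $B$. We keep the center $z$ fixed and move the lower limit of integration, which gives the radial function
\[
y\mapsto\int_{d(z,y)}^r t^{\beta-1}h_{B(z,t)}\,dt,\qquad y\in B(z,r).
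\]
Every ball in this integral contains $y$, so every mean is at most the maximal function $Mh(y)$. Hence $Mh/\beta$ is a Haj{\l}asz gradient of all these functions at once, and so of their maxima. This observation is Lemma~\ref{l.test}. The proof of Theorem~\ref{t.main} consists of that lemma and the two computations in Section~\ref{s.comp}. It quotes only the maximal theorem and the compactness of closed bounded sets.

Sections~\ref{s.content} and~\ref{s.density} are not needed for Theorem~\ref{t.main}. There we apply Lemma~\ref{l.test} to the other principal result of \cite{CILV}, the equivalence of the Riesz, Haj{\l}asz and Hausdorff content density conditions in complete geodesic spaces \cite[Theorem~6.4]{CILV}. The original proof depends on the self-improvement theorem of Canto and V\"ah\"akangas \cite{CV}, a counterpart of a theorem of Lewis \cite{L} that is proved by Keith--Zhong techniques and local Hardy inequalities. We give a direct proof that works in complete connected spaces. This also answers the question, raised in the introduction of \cite{CV}, of whether self-improvement holds in that generality. For the related fractional Hardy inequalities, the geodesic assumption was removed in \cite{EK} by means of hyperbolic fillings.

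\section{Preliminaries}\label{s.prelim}

\subsection{Metric spaces}
Our setting is that of \cite{CILV}. The metric space $(X,d)$ has at least two points, balls $B=B(x,r)$ are open, and $\lambda B=B(x,\lambda r)$. The measure $\mu$ is a complete Borel measure that satisfies
\[
0<\mu(2B)\le c_\mu\,\mu(B)<\infty\qquad\text{for every ball } B.
\]
All further hypotheses are stated where they are used. One of them is the reverse doubling condition
\begin{equation}\label{e.rd}
\frac{\mu(B(x,r))}{\mu(B(x,R))}\le c_\sigma\Bigl(\frac rR\Bigr)^\sigma,\qquad x\in X,\quad 0<r<R\le2\diam(X).
\end{equation}
If $\mu$ is Ahlfors $Q$-regular, meaning that $\mu(B(x,r))$ is uniformly comparable to $r^Q$ for $0<r<\diam(X)$, then $\mu$ is doubling and \eqref{e.rd} holds with $\sigma=Q$.

We write $h_B=\mu(B)^{-1}\int_Bh\,d\mu$, and $Mh(y)=\sup_{B\ni y}|h|_B$ denotes the noncentered maximal function. The following standard facts are \cite[Theorem~3.13, Proposition~3.1 and Lemma~1.7]{BB}.
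\begin{itemize}
\item[(a)] If $1<p<\infty$, then $\|Mh\|_p\le C(c_\mu,p)\|h\|_p$.
\item[(b)] If $X$ is complete, then its closed bounded subsets are compact.
\item[(c)] A family of balls with bounded radii has a countable disjoint subfamily $\{B_k\}$ such that the balls $5B_k$ cover the union of the family.
\end{itemize}
Fact (c) is used only in Section~\ref{s.content}.

\subsection{Haj{\l}asz gradients}
From now on, $1<p<\infty$ and $0<\beta\le1$. A measurable function $g\colon X\to[0,\infty]$ is a \emph{Haj{\l}asz $\beta$-gradient} of $u\colon X\to\R$ if
\begin{equation}\label{e.haj}
|u(y)-u(y')|\le d(y,y')^\beta\bigl(g(y)+g(y')\bigr)
\end{equation}
for all $y,y'$ outside a set of measure zero. The function $u$ is \emph{$\beta$-H\"older} if \eqref{e.haj} holds everywhere with a finite constant $g$.

\subsection{Riesz potentials}
For measurable $f\ge0$ and $0<r\le\infty$, let
\[
I_\beta f(z)=\int_{X\setminus\{z\}}\frac{d(z,y)^\beta f(y)}{\mu(B(z,d(z,y)))}\,d\mu(y),
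\qquad
J_rf(z)=\int_0^r t^{\beta-1}f_{B(z,t)}\,dt .
\]
The first of these is the \emph{Riesz potential}. The second is modeled on its classical expression through means over balls; compare \cite[Section~3.1]{AH}. If $f\in L^p(X)$, then $t\mapsto f_{B(z,t)}$ is a quotient of two nondecreasing functions, and it is measurable and bounded on compact subsets of $(0,\infty)$.

\section{Capacities and radial test functions}\label{s.cap}

\begin{definition}
The \emph{Haj{\l}asz capacity} of a closed set $F$ relative to a bounded open set $\Omega\supset F$ is $\cp_{\beta,p}(F,\Omega)=\inf\|g\|_p^p$. The infimum runs over all \emph{test pairs} $(u,g)$, in which $u$ is $\beta$-H\"older on $X$, $u\ge1$ on $F$, $u=0$ outside $\Omega$, and $g$ is a Haj{\l}asz $\beta$-gradient of $u$.
\end{definition}

\begin{definition}
The \emph{Riesz capacity} of $F\subset X$ is $R_{\beta,p}(F)=\inf\|f\|_p^p$, where $f$ runs over the nonnegative measurable functions with $I_\beta f\ge1$ on $F$.
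\end{definition}

The next lemma is the main point of the paper.

\begin{lemma}\label{l.test}
Let $F\subset\overline{B(x,r)}$ be compact. If $0\le h\in L^p(X)$ and $J_rh>1$ on $F$, then
\[
\cp_{\beta,p}(F,B(x,2r))\le C(c_\mu,\beta,p)\|h\|_p^p .
\]
\end{lemma}

\begin{proof}
For $z\in F$, choose $0<\rho_z<r$ with $\int_{\rho_z}^rt^{\beta-1}h_{B(z,t)}\,dt\ge1$, and set
\[
u_z(y)=\int_{\rho_z}^r t^{\beta-1}h_{B(z,t)}\,\chi_{B(z,t)}(y)\,dt,
\qquad \kappa_z=\sup_{\rho_z\le t\le r}h_{B(z,t)}<\infty .
\]
Then $u_z\ge1$ on $B(z,\rho_z)$, and $u_z=0$ outside $B(z,r)\subset B(x,2r)$.

Let $y,y'\in X$ and $s=d(z,y)$. A radius $t$ contributes positively to $u_z(y)-u_z(y')$ only if $B(z,t)$ contains $y$ but not $y'$. In that case $s<t\le s+d(y,y')$ and $h_{B(z,t)}\le Mh(y)$. Since $t^{\beta-1}$ is nonincreasing,
\begin{equation}\label{e.key}
u_z(y)-u_z(y')\le\min\{\kappa_z,Mh(y)\}\int_s^{s+d(y,y')}t^{\beta-1}\,dt
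\le\min\{\kappa_z,Mh(y)\}\,\frac{d(y,y')^\beta}{\beta}.
\end{equation}

Cover $F$ by finitely many balls $B(z_i,\rho_{z_i})$ and let $u=\max_iu_{z_i}$. Then $u\ge1$ on $F$ and $u=0$ outside $B(x,2r)$. As $u(y)-u(y')\le\max_i\bigl(u_{z_i}(y)-u_{z_i}(y')\bigr)$, estimate \eqref{e.key} shows that $u$ is $\beta$-H\"older and that $Mh/\beta$ is a Haj{\l}asz $\beta$-gradient of $u$. The claim follows from the maximal theorem~(a).
\end{proof}

\section{Comparability of the capacities}\label{s.comp}

We begin with the lower bound for the Haj{\l}asz capacity, which is \cite[Theorem~4.2]{CILV}. The idea is the telescoping argument of \cite{HaK} that is used there. However, \eqref{e.haj} compares means over disjoint balls directly, so the chaining lemma and the Poincar\'e inequality can be left out.

\begin{theorem}\label{t.lower}
Let $X$ be connected, let $0<r<\diam(X)/8$, and let $F\subset\overline{B(x,r)}$ be closed. Then
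\[
R_{\beta,p}(F)\le(24c_\mu^4)^p\cp_{\beta,p}(F,B(x,2r)).
\]
\end{theorem}

\begin{proof}
Fix a test pair $(u,g)$ and $z\in F$, and put $r_j=2^{-j}r$ for $j\ge0$. Since $X$ is connected and $4r<\diam(X)/2$, there is a ball $B_j$ of radius $r_j$ whose center is at distance $4r_j$ from $z$. On $B_j$ we have $3r_j<d(z,\cdot)<5r_j$. Hence the balls $B_j$ are disjoint, $u=0$ on $B_0$, and $u_{B_j}\to u(z)\ge1$.

Averaging \eqref{e.haj} over $B_j\times B_{j+1}$ gives $|u_{B_{j+1}}-u_{B_j}|\le 8r_j^\beta(g_{B_j}+g_{B_{j+1}})$. We sum over $j$ and use $B(z,5r_j)\subset9B_j$ to obtain
\begin{equation}\label{e.tele}
1\le24\sum_{j=0}^\infty r_j^\beta g_{B_j}
\le24c_\mu^4\sum_{j=0}^\infty\frac{r_j^\beta}{\mu(B(z,5r_j))}\int_{B_j}g\,d\mu
\le24c_\mu^4\,I_\beta g(z).
\end{equation}
Thus $24c_\mu^4g$ is admissible for $R_{\beta,p}(F)$.
\end{proof}

For the converse, it remains to pass from $I_\beta$ to $J_r$. The large scales are estimated by H\"older's inequality, as in \cite{He} and \cite[Lemma~4.3]{CILV}, and we absorb them by adding a constant to the density on $B(x,2r)$.

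\begin{theorem}\label{t.upper}
Suppose that \eqref{e.rd} holds with $\sigma>\beta p$. Let $0<r<\diam(X)$, and let $F\subset\overline{B(x,r)}$ be compact. Then
\[
\cp_{\beta,p}(F,B(x,2r))\le C(c_\mu,c_\sigma,\sigma,\beta,p)\,R_{\beta,p}(F).
\]
\end{theorem}

\begin{proof}
Let $0\le f\in L^p(X)$ satisfy $I_\beta f\ge1$ on $F$, and let $z\in F$. Write $B=B(x,r)$ and $D=2\diam(X)\le\infty$. For $y\ne z$ and $s=d(z,y)$, doubling gives
\[
\frac{s^\beta}{\mu(B(z,s))}\le2c_\mu\int_s^{2s}\frac{t^{\beta-1}}{\mu(B(z,t))}\,dt
\le 2c_\mu\int_0^{D}\frac{t^{\beta-1}\chi_{B(z,t)}(y)}{\mu(B(z,t))}\,dt .
\]
Integrating against $f(y)\,d\mu(y)$, we get $1\le I_\beta f(z)\le2c_\mu J_Df(z)$.

Put $a=\mu(2B)^{-1/p}\|f\|_p$. For $r<t<D$, H\"older's inequality, \eqref{e.rd} and the inclusion $2B\subset B(z,4r)$ yield
\[
f_{B(z,t)}\le\mu(B(z,t))^{-1/p}\|f\|_p\le(c_\sigma c_\mu^2)^{1/p}(r/t)^{\sigma/p}a .
\]
Since $\sigma/p>\beta$ and $B(z,r)\subset2B$, there is a constant $K=K(c_\mu,c_\sigma,\sigma,\beta,p)$ such that
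\[
\int_r^Dt^{\beta-1}f_{B(z,t)}\,dt\le Ka\,\frac{r^\beta}{\beta}=J_r(Ka\chi_{2B})(z).
\]
Therefore $h=4c_\mu(f+Ka\chi_{2B})$ satisfies $J_rh\ge4c_\mu J_Df\ge2$ on $F$, and $\|h\|_p\le4c_\mu(1+K)\|f\|_p$. Apply Lemma~\ref{l.test} and take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The set $F=E\cap\overline{B(x,r)}$ is compact by (b), so Theorems~\ref{t.lower} and~\ref{t.upper} both apply to it.
\end{proof}

\section{Hausdorff content estimates}\label{s.content}

In this section $X$ is complete and connected. Condition \eqref{e.rd} is not assumed.

\begin{definition}
For $q\ge0$ and $r>0$, the \emph{Hausdorff content} $\Ha^{\mu,q}_r(F)$ is the infimum of $\sum_ir_i^{-q}\mu(B_i)$ over all finite or countable covers of $F$ by balls $B_i$ of radii $r_i\le r$.
\end{definition}

For $z\in X$ and $0<t\le r$ we have
\begin{equation}\label{e.Hball}
\Ha^{\mu,q}_r(B(z,r))\ge r^{-q}\mu(B(z,r)),\qquad
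\Ha^{\mu,q}_r(B(z,25t))\le C(c_\mu)\,t^{-q}\mu(B(z,t)).
\end{equation}
The first bound follows from the subadditivity of $\mu$. The second holds because, by doubling, $B(z,25t)$ can be covered by $C(c_\mu)$ balls of radius $t$ centered in it.

The following estimate is proved by the standard argument of \cite[Theorem~5.9]{HeK}.

\begin{lemma}\label{l.content}
Let $0\le q<\beta p$ and $0<r<\diam(X)/8$, and let $F\subset\overline{B(x,r)}$ be closed. Then
\[
\Ha^{\mu,q}_r(F)\le C(c_\mu,\beta,p,q)\,r^{\beta p-q}\cp_{\beta,p}(F,B(x,2r)).
\]
\end{lemma}

\begin{proof}
Let $(u,g)$ be a test pair, $z\in F$ and $r_j=2^{-j}r$. Since $\beta>q/p$, estimate \eqref{e.tele} and H\"older's inequality give
\[
\sum_{j=0}^\infty(r_j/r)^{\beta-q/p}\le C\sum_{j=0}^\infty r_j^\beta\bigl((g^p)_{B(z,5r_j)}\bigr)^{1/p}.
\]
Some term on the left is at most the corresponding term on the right. Thus there is $0<t_z\le r$ with
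\[
t_z^{-q}\mu(B(z,5t_z))\le Cr^{\beta p-q}\int_{B(z,5t_z)}g^p\,d\mu .
\]
By (c), there are countably many points $z\in F$ such that the balls $B(z,5t_z)$ are disjoint and the balls $B(z,25t_z)$ cover $F$. Summing over these points and using \eqref{e.Hball}, we get $\Ha^{\mu,q}_r(F)\le Cr^{\beta p-q}\|g\|_p^p$.
\end{proof}

Let $B=B(x,r)$ with $0<r<\diam(X)/8$. Lemma~\ref{l.content} with $q=0$ and Lemma~\ref{l.test} with $h=2r^{-\beta}\chi_{2B}$ show that
\begin{equation}\label{e.capball}
C^{-1}r^{-\beta p}\mu(B)\le\cp_{\beta,p}(\overline B,2B)\le Cr^{-\beta p}\mu(B),\qquad C=C(c_\mu,\beta,p).
\end{equation}

We now turn to lower bounds for the content of a closed set $E$ that satisfies, for some $c_1>0$,
\begin{equation}\label{e.fat}
\cp_{\beta,p}\bigl(E\cap\overline{B(x,r)},B(x,2r)\bigr)\ge c_1r^{-\beta p}\mu(B(x,r)),\qquad x\in E,\quad 0<r<\diam(E)/8 .
\end{equation}
The argument combines two known devices. One is the logarithmic cutoff, classically used to show that sets of finite critical measure have zero capacity. The other is a pigeonholing over scales, of the kind used for microsets in \cite{FHKY}.

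\begin{lemma}\label{l.step}
Let $E$ be a closed set that satisfies \eqref{e.fat}. There are $0<q<\beta p$ and $0<\delta<1/8$, depending only on $c_1,c_\mu,\beta,p$, with the following property. Whenever $0\le w\in L^1(X)$, $y\in E$ and $0<t<\diam(E)$, one can find $z\in E\cap\overline{B(y,t/8)}$ and $\delta t\le s\le t/8$ such that
\[
s^qw_{B(z,s)}\le t^qw_{B(y,t)} .
\]
\end{lemma}

\begin{proof}
Take an integer $N>1/(\beta p)$, and let $q=\beta p-1/N$ and $\delta=2^{-N-3}$. Supposing that the conclusion fails for some $w$, $y$ and $t$, we bound $N$ from above. Put
\[
\rho=t/8,\qquad F=E\cap\overline{B(y,\rho)},\qquad s_j=2^{-j}\rho,\qquad U_j=\bigcup_{z\in F}B(z,s_j)
\]
for $1\le j\le N$, and let $\theta=t^qw_{B(y,t)}$. For every $z\in F$ and every $j$, we have $s_j^qw_{B(z,s_j)}>\theta$ and $B(z,s_j)\subset B(y,t)$. In particular $\theta>0$. For fixed $j$, fact (c) provides disjoint balls $B(z_k,s_j)$, with $z_k\in F$, such that
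\[
\mu(U_j)\le c_\mu^3\sum_k\mu(B(z_k,s_j))\le\frac{c_\mu^3s_j^q}{\theta}\int_{B(y,t)}w\,d\mu
\le c_\mu^6\,2^{-jq}\mu(B(y,\rho)).
\]

Let $h=\frac4N\max_{1\le j\le N}s_j^{-\beta}\chi_{U_j}$. For $z\in F$,
\[
J_\rho h(z)\ge\frac4N\sum_{j=1}^Ns_j^{-\beta}\int_{s_j/2}^{s_j}\tau^{\beta-1}\,d\tau\ge2 .
\]
Hence \eqref{e.fat} and Lemma~\ref{l.test} give
\[
c_1\le\frac{C\rho^{\beta p}}{N^p\mu(B(y,\rho))}\sum_{j=1}^Ns_j^{-\beta p}\mu(U_j)
\le\frac{C}{N^p}\sum_{j=1}^N2^{j/N}\le CN^{1-p},
\]
where the constants depend only on $c_\mu,\beta,p$. Since $p>1$, this is impossible once $N$ is large enough in terms of $c_1,c_\mu,\beta,p$.
\end{proof}

\begin{theorem}\label{t.content}
Let $E$ be a closed set that satisfies \eqref{e.fat}, and let $q$ and $\delta$ be as in Lemma~\ref{l.step}. Then, for all $x\in E$ and $0<r<\diam(E)$,
\[
\Ha^{\mu,q}_r\bigl(E\cap\overline{B(x,r)}\bigr)\ge c_\mu^{-2}\delta^q\,r^{-q}\mu(B(x,r)).
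\]
\end{theorem}

\begin{proof}
Cover $E\cap\overline{B(x,r)}$ by balls $B_i$ of radii $r_i\le r$ with $S=\sum_ir_i^{-q}\mu(B_i)<\infty$. The function $w=\sum_ir_i^{-q}\chi_{3B_i}$ satisfies $\|w\|_1\le c_\mu^2S$. Starting from $y_0=x$ and $t_0=r$, we apply Lemma~\ref{l.step} repeatedly and obtain points $y_k\in E$ and radii $t_k$ with
\[
d(y_k,y_{k+1})\le t_k/8,\qquad \delta t_k\le t_{k+1}\le t_k/8,\qquad t_k^qw_{B(y_k,t_k)}\le r^qw_{B(x,r)} .
\]
By completeness, the points $y_k$ converge to some $y\in E$, and $d(y,y_k)<t_k$ for all $k$. Thus $y\in E\cap B(x,r)$, and so $y\in B_i$ for some $i$. Let $k$ be the first index with $t_k\le r_i$. Then $t_k\ge\delta r_i$ and $B(y_k,t_k)\subset3B_i$, whence
\[
\delta^q\le t_k^qr_i^{-q}\le t_k^qw_{B(y_k,t_k)}\le r^qw_{B(x,r)}\le\frac{c_\mu^2r^qS}{\mu(B(x,r))} .
\]
Taking the infimum over all covers completes the proof.
\end{proof}

\section{Equivalence of density conditions}\label{s.density}

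We can now prove \cite[Theorem~6.4]{CILV} with connectedness in place of the geodesic assumption.

\begin{definition}
Let $E\subset X$ be closed. Each of the following conditions requires the stated inequality to hold, with a fixed $c>0$, for the balls $B=B(x,r)$ centered in $E$.
\begin{itemize}
\item The \emph{Riesz $(\beta,p)$-capacity density condition}:
\[
R_{\beta,p}(E\cap\overline B)\ge c\,R_{\beta,p}(\overline B),\qquad 0<r<\diam(E)/8 .
\]
\item The \emph{Haj{\l}asz $(\beta,p)$-capacity density condition}:
\[
\cp_{\beta,p}(E\cap\overline B,2B)\ge c\,\cp_{\beta,p}(\overline B,2B),\qquad 0<r<\diam(E)/8 .
\]
\item The \emph{Hausdorff content density condition of codimension $q$}:
\[
\Ha^{\mu,q}_r(E\cap\overline B)\ge c\,\Ha^{\mu,q}_r(\overline B),\qquad 0<r<\diam(E).
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{t.density}
Let $X$ be complete and connected, let $1<p<\infty$ and $0<\beta\le1$, and let $E\subset X$ be closed. Consider the following conditions on $E$:
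\begin{enumerate}
\item[\textup{(i)}] the Riesz $(\beta,p)$-capacity density condition;
\item[\textup{(ii)}] the Haj{\l}asz $(\beta,p)$-capacity density condition;
\item[\textup{(iii)}] the Hausdorff content density condition of some codimension $0<q<\beta p$.
\end{enumerate}
Then \textup{(ii)} and \textup{(iii)} are equivalent. If \eqref{e.rd} holds with $\sigma>\beta p$, then all three are equivalent.
\end{theorem}

\begin{proof}
By \eqref{e.capball}, condition (ii) is equivalent to \eqref{e.fat}. By \eqref{e.Hball}, the content $\Ha^{\mu,q}_r(\overline{B(x,r)})$ is comparable to $r^{-q}\mu(B(x,r))$. Hence (ii) implies (iii) by Theorem~\ref{t.content}, and (iii) implies (ii) by Lemma~\ref{l.content}. When $\sigma>\beta p$, the equivalence of (i) and (ii) follows by applying Theorem~\ref{t.main} to the closed sets $E$ and $X$.
\end{proof}

Condition (iii) involves $\beta$ and $p$ only through the strict inequality $q<\beta p$. As in \cite{CV,CILV}, self-improvement follows at once.

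\begin{corollary}
Let $X$ be complete and connected, and let the closed set $E$ satisfy the Haj{\l}asz $(\beta,p)$-capacity density condition. Then there is $0<q<\beta p$ such that $E$ satisfies the Haj{\l}asz $(\gamma,s)$-capacity density condition for all $0<\gamma\le1$ and $1<s<\infty$ with $\gamma s>q$. The same is true of the Riesz conditions, provided that \eqref{e.rd} holds with $\sigma>\max\{\beta p,\gamma s\}$.
\end{corollary}

\end{document}
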